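\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[a4paper,margin=3.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
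\newcommand{\nor}{\mathrm{nor}}
\newcommand{\cspan}{\overline{\mathrm{span}}}

\begin{document}

\title[Tensor algebras and Hochschild cohomology]{Tensor algebras of directed graphs and their Hochschild cohomology in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a vanishing theorem for the bounded Hochschild cohomology of separable, norm-closed, non-self-adjoint operator algebras with sufficiently many isometries.
It shows that the non-commutative disc algebra $\cA_d$, $2\leq d\leq\infty$, satisfies $H^n(\cA_d,\cA_d)=0$ for every $n\geq1$.
In particular, every derivation on $\cA_d$ is inner, and $\cA_d$ is stable under small perturbations of its product.

Let $G$ be a strongly connected directed graph with finitely many edges that is not a circle.
We show that the tensor algebra $\cA_G$ has $H^n(\cA_G,\cA_G)=0$ for $n=1$ and $n\geq3$, while $H^2(\cA_G,\cA_G)$ has a finite dimension, obtained by counting certain edges.
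We also determine all directed graphs whose tensor algebra has only inner bounded derivations, which answers a question of Huang and Ma.

Finally, we prove vanishing in all positive degrees for a class of semigroup algebras, including those of the right-angled Artin monoids with trivial center.
\end{abstract}

\maketitle

\section{Introduction}

The {\sl tensor algebra} $\cA_G$ of a directed graph $G$ is the norm-closed algebra generated by the left regular representation of the paths of $G$ \cite{MS98}.
Its weak-operator closure is the free semigroupoid algebra $\mathfrak{L}_G$ of Kribs and Power \cite{KP04}.
The graph with one vertex and $d$ loops gives Popescu's {\sl non-commutative disc algebra} $\cA_d$ \cite{Pop96}, and $\cA_1$ is the classical disc algebra.

Kadison and Sakai \cite{Kad66,Sak66} proved that $H^1(\cM,\cM)=0$ for every von Neumann algebra $\cM$, and Sakai \cite{Sak68} proved the same for simple unital $C^*$-algebras.
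The vanishing of the higher groups $H^n(\cM,\cM)$ is the problem of Kadison and Ringrose (see \cite{SS95}), a solution of which was recently announced in \cite{OAI26}.
For nest algebras, vanishing is due to Christensen and Lance \cite{Chr77,Lan81}.
These higher-degree results concern weakly closed algebras, in which a primitive of a cocycle may be obtained as a weak limit.
A norm-closed algebra need not contain such limits, and already $H^2(\cA_1,\cA_1)\ne0$ \cite{Joh82}.

Several cohomology groups of tensor algebras are known.
Popescu \cite{Pop96} computed $H^1(\cA_d,\CC)$.
Huang, Ma and Wei \cite{HMW24} showed that $H^n(\cA_d,\CC)=0$ for $n\geq2$ and $d<\infty$, and that every derivation on $\cA_d$ is implemented by an operator in the weak-operator closure.
Huang and Ma \cite{HM25} proved that $H^1(\cA_G,\mathfrak{L}_G)=0$ for every strongly connected graph.
With coefficients in the algebra itself, even the first group has remained unknown.
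Duncan \cite{Dun06} showed in 2006 that derivations on $\cA_d$ take values in the commutator ideal, and left open whether they are inner.
Huang and Ma asked for which graphs every derivation on $\cA_G$ is inner \cite[Question 1.2]{HM25}.
Among connected graphs, their results leave open the strongly connected graphs with finitely many vertices and countably many edges, other than circles.

We settle this case by a method that works in every degree.
Let $\cA$ be a closed unital subalgebra of a unital $C^*$-algebra $\cB$.
We call the inclusion {\sl purely infinite} if $\cA$ contains two isometries with orthogonal ranges and if, for every positive $h\in\cB$ and $\eps>0$, some isometry $v\in\cA$ satisfies $v^*hv\geq\|h\|-\eps$.
Put
\begin{equation}\label{equ sharp}
 \cS=\cspan\{a^*b\colon a,b\in\cA\},\qquad
 \cA^\sharp=\{y\in\cB\colon \cA y\subseteq\cS\}.
\end{equation}
Then $\cA^\sharp$ is a closed $\cA$-bimodule and $\cA\subseteq\cA^\sharp\subseteq\cS$.

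\begin{theorem}[Theorem \ref{thm vanishing}]\label{thm intro-main}
Suppose $\cA\subseteq\cB$ is a purely infinite inclusion and $\cB$ is separable.
Then $H^n(\cA,\cA^\sharp)=H^n(\cA,\cB)=0$ for all $n\geq1$.
Moreover, every cocycle $f$ has a primitive of norm at most $\|f\|$.
\end{theorem}

For the non-commutative disc algebra inside the Cuntz algebra we have $\cA_d^\sharp=\cA_d$. Thus
\begin{equation*}
 H^n(\cA_d,\cA_d)=0\qquad(n\geq1,\ 2\leq d\leq\infty).
\end{equation*}
For other graphs, $\cA_G^\sharp$ can be slightly larger than $\cA_G$, and this produces cohomology in degree two.
Call an edge $e$ a {\sl link} if no other edge has source $s(e)$ and no other edge has range $r(e)$.
A {\sl chain} is a path of positive length consisting of links.
Let $\kappa(G)$ be the number of edges $e$ for which there is a chain from $r(e)$ back to $s(e)$.

\begin{theorem}[Theorem \ref{thm graph}]\label{thm intro-graph}
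Suppose $G$ is a strongly connected directed graph with finitely many vertices and countably many edges, which is neither a vertex graph nor a circle graph.
\begin{enumerate}[(i)]
\item $H^1(\cA_G,\cA_G)=0$.
\item If $G$ has no link, then $H^n(\cA_G,\cA_G)=0$ for all $n\geq1$.
\item If $G$ has finitely many edges, then $\dim H^2(\cA_G,\cA_G)=\kappa(G)$ and $H^n(\cA_G,\cA_G)=0$ for all $n\geq3$.
\end{enumerate}
\end{theorem}

By the theorem of Johnson and Raeburn--Taylor \cite{Joh77,RT77}, it follows that every associative product on $\cA_d$, $d\geq2$, close enough to the given one defines an isomorphic algebra (see Corollary \ref{cor stable}).
Combined with the results of \cite{HM25}, part (i) answers the question of Huang and Ma for all graphs.
The definition of a fruit tree is recalled in Section \ref{subsec derivation}.

\begin{theorem}[Theorem \ref{thm classification}]
Let $G$ be a directed graph.
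Every bounded derivation on $\cA_G$ is inner if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item each connected component has finitely many vertices, and is either strongly connected or a fruit tree with no in-fruit;
\item all but finitely many components have one vertex and at most one edge.
\end{enumerate}
\end{theorem}

Theorem \ref{thm intro-main} also applies to semigroups that are not free (see Theorem \ref{thm monoid}).
For instance, the cohomology of every finite spatial tensor product of algebras $\cA_d$, $2\leq d<\infty$, vanishes in all positive degrees.

The plan of projecting linear maps onto module maps, and the use of an extremal argument for this purpose, come from the work of Christensen and Sinclair on completely bounded maps into von Neumann algebras \cite{CS95,SS95}.
In our setting there is no weak compactness, and the maps are only bounded.
We first prove a Dixmier approximation theorem for row bounded maps, with convergence in norm.
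We then use Baire category in the pure state space to split an arbitrary bounded map into a normal part and a singular part, both with values in a larger $C^*$-algebra.
The normal part turns out to be row bounded, so its compressions converge to a multiplier.
An estimate for the singular part shows that this multiplier lies in the original space.

Section \ref{sec pre} contains the preliminaries, and Section \ref{sec Dixmier} the approximation theorem.
The decomposition of bounded maps is carried out in Section \ref{sec generic}, and Theorem \ref{thm intro-main} is proved in Section \ref{sec vanishing}.
Section \ref{sec graph} treats directed graphs.
Section \ref{sec examples} treats semigroups and gives examples with nonzero cohomology.

\section{Preliminaries}\label{sec pre}

\subsection{Hochschild cohomology}
Let $\cA$ be a Banach algebra and $\cX$ a Banach $\cA$-bimodule.
An {\sl $n$-cochain} is a bounded $n$-linear map $f\colon\cA^n\to\cX$, and a $0$-cochain is an element of $\cX$.
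The groups $H^n(\cA,\cX)$ are defined by the coboundary
\begin{align*}
 \partial f(a_0,\ldots,a_n)={}&a_0f(a_1,\ldots,a_n)+\sum_{i=1}^n(-1)^if(a_0,\ldots,a_{i-1}a_i,\ldots,a_n)\\
 &+(-1)^{n+1}f(a_0,\ldots,a_{n-1})a_n.
\end{align*}
We use two facts from \cite[Chapter III]{Hel89}.
First, a short exact sequence of Banach bimodules that splits as a sequence of Banach spaces induces a long exact sequence in cohomology.
Second, let $E,F$ be right Banach modules, and make the space $\mathcal{L}(E,F)$ of bounded linear maps a bimodule by
\begin{equation}\label{equ bimodule}
 (a\cdot\phi\cdot b)(x)=\phi(xa)b.
\end{equation}
Then $H^n(\cA,\mathcal{L}(E,F))\cong\mathrm{Ext}^n_{\cA}(E,F)$.

\subsection{Pure states}
Let $\cB$ be a unital $C^*$-algebra and $\sP$ its pure state space with the weak* topology.
If $\cB$ is separable, then $\sP$ is a Polish space \cite[4.3.2]{Ped79}.
We fix one irreducible representation $(\pi,\cH_\pi)$ in each equivalence class, and often write $b\xi$ for $\pi(b)\xi$.
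Each $\omega\in\sP$ is the state of a unit vector $\xi_\omega$ in exactly one $\cH_\pi$.
States and representations are extended normally to the bidual $\cB^{**}$.
There is a central projection $z_\pi\in\cB^{**}$ such that $\pi$ identifies $z_\pi\cB^{**}$ with $B(\cH_\pi)$.
Under this identification, the support $p_\omega$ of $\omega$ is the projection onto $\CC\xi_\omega$.
The weak* closure of $\{c\in\cB\colon\omega(c^*c)=0\}$ is $\cB^{**}(I-p_\omega)$.
For a closed subalgebra $\cA$, we identify $\cA^{**}$ with the weak* closure of $\cA$ in $\cB^{**}$.

If $d\in\cB$ and $d^*d$ is invertible, put $\omega_d=\omega(d^*\,\cdot\,d)/\omega(d^*d)$.
This is a pure state equivalent to $\omega$, and $\omega\mapsto\omega_d$ is a homeomorphism of $\sP$ when $d$ is invertible.
By Kadison's transitivity theorem, every pure state equivalent to $\omega$ equals $\omega_u$ for a unitary $u\in\cB$.
A subset of $\sP$ is {\sl saturated} if it is a union of equivalence classes.
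For such a set $\sQ$, we write $\pi\in\sQ$ when the vector states of $\pi$ belong to $\sQ$.

\subsection{Purely infinite inclusions}
Let $\cA$ be a closed subalgebra of $\cB$ containing $I$, and let $\sI$ be the semigroup of isometries in $\cA$.

\begin{definition}\label{def PI}
The inclusion $\cA\subseteq\cB$ is {\sl purely infinite} if
\begin{enumerate}[(i)]
\item there are $t_1,t_2\in\sI$ with $t_1^*t_2=0$;
\item for all positive $h\in\cB$ and $\eps>0$, there is $v\in\sI$ with $v^*hv\geq\|h\|-\eps$.
\end{enumerate}
\end{definition}

In this case $\cB$ is simple and infinite-dimensional.
We keep the notation $t_1,t_2$ throughout.

\begin{lemma}\label{lem excision}
Suppose $\cA\subseteq\cB$ is purely infinite.
For every $\omega\in\sP$, finite $F\subseteq\cB$ and $\eps>0$, there is a non-unitary $v\in\sI$ such that $\|v^*bv-\omega(b)\|<\eps$ for all $b\in F$.
\end{lemma}

\begin{proof}
By the excision theorem \cite[Proposition 2.2]{AAP86}, there is a positive $h$ of norm one with $\|h(b-\omega(b))h\|<\eps/2$ for $b\in F$.
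If $v\in\sI$ and $v^*hv\geq1-\eta$, then $\|hv-v\|^2\leq\eta$.
Take $\eta$ small and replace $v$ by $vt_1$.
\end{proof}

The next criterion will be used in the applications.

\begin{lemma}\label{lem criterion}
Suppose $\cB$ is simple and Definition \ref{def PI}(i) holds.
Let $\cB_0$ be a dense unital $*$-subalgebra of $\cB$.
Assume that for every $b\in\cB_0$ there is $w\in\sI\cap\cB_0$ with $bw\in\cA$ and $w^*bw\in\CC I$.
Then $\cA\subseteq\cB$ is purely infinite.
\end{lemma}

\begin{proof}
Both properties persist when $w$ is multiplied on the right by an element of $\sI$.
Given $w$ and a new element $b$, we may choose $w'$ for $bw$, and then $w''$ for $(ww')^*bww'$.
Then $ww'w''$ also works for $b$.
Hence a single isometry works for any finite subset of $\cB_0$.

Let $h\geq0$ have norm one, let $0<\eps<1$, and put $h_0=(h-1+\eps)_+\neq0$.
By simplicity, there are finitely many $c_i\in\cB$ with $\sum c_i^*h_0c_i=I$.
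The elements $b_i=h_0^{1/2}c_i$ satisfy $\sum b_i^*(h-1+2\eps)b_i\geq\eps$.
After a small perturbation, we have $b_i\in\cB_0$ and a self-adjoint $k\in\cB_0$ with
\begin{equation*}
 \|k-(h-1+2\eps)\|<\eps,\qquad \sum b_i^*kb_i\geq\eps/2.
\end{equation*}
Choose $w\in\sI$ such that $b_iw\in\cA$, $w^*b_i^*b_iw=\lambda_iI$ and $w^*b_i^*kb_iw=\mu_iI$ for all $i$.
Some $\mu_i$ is positive, and then so is $\lambda_i$.
Now $v=\lambda_i^{-1/2}b_iw\in\sI$ and $v^*kv\geq0$.
Therefore $v^*hv\geq1-3\eps$.
\end{proof}

\section{A norm Dixmier approximation theorem}\label{sec Dixmier}

For $\phi\in\mathcal{L}(\cA,\cB)$, $v\in\sI$ and $y\in\cB$, define
\begin{equation*}
 \phi^v(x)=v^*\phi(vx),\qquad R_y(x)=xy\qquad(x\in\cA).
\end{equation*}
We call $R_y$ a {\sl right multiplier}.
The operation $\phi\mapsto\phi^v$ is a linear contraction which fixes every right multiplier and commutes with the actions \eqref{equ bimodule}.
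Also $(\phi^v)^w=\phi^{vw}$ and $a\cdot R_y\cdot b=R_{ayb}$.
A map $\theta$ is {\sl row bounded} if there is a constant $K$ such that
\begin{equation*}
 \Big\|\sum\theta(x_j)\theta(x_j)^*\Big\|\leq K^2\Big\|\sum x_jx_j^*\Big\|
\end{equation*}
for all finite families in $\cA$.
This property passes to $\theta^v$.

In \cite[Theorem 4.3]{HM25}, operators are averaged by isometries in the weak-operator topology.
The following theorem does this for maps, and in norm.

\begin{theorem}\label{thm Dixmier}
Suppose $\cA\subseteq\cB$ is purely infinite and $\theta\colon\cA\to\cB$ is row bounded.
For every $\eps>0$, there are $v\in\sI$ and $y\in\cB$ with $\|\theta^v-R_y\|\leq4\eps$.
\end{theorem}

\begin{proof}
For $\psi\in\mathcal{L}(\cA,\cB)$, let $d(\psi)$ be the supremum of $\|b^*\psi(x)\|$ over all contractions $b\in\cB$ and $x\in\cA$ with $b^*x=0$.

{\bf Step I.}
We show that $d(\theta^v)\leq\eps$ for some $v\in\sI$.
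Suppose not, and fix $N\geq1$.
Given $v\in\sI$, choose $b,x$ as above with $\|b^*\theta^v(x)\|>\eps$.
In an irreducible representation, the range of $b$ contains a unit vector $\Omega$ with $\|\theta^v(x)^*\Omega\|>\eps$, and necessarily $x^*\Omega=0$.
Lemma \ref{lem excision} gives $w\in\sI$ such that
\begin{equation*}
 \|x^*w\|\leq1/N,\qquad w^*\theta^v(x)\theta^v(x)^*w\geq\eps^2.
\end{equation*}
The norm of $xx^*+ww^*$ equals that of the matrix $\left(\begin{smallmatrix}x^*x&x^*w\\w^*x&I\end{smallmatrix}\right)$, so it is at most $1+1/N$.
Hence $x'=vx$ and $v'=vw$ satisfy
\begin{equation*}
 x'x'^*+v'v'^*\leq vv^*+1/N,\qquad v'^*\theta(x')\theta(x')^*v'\geq\eps^2.
\end{equation*}
Starting from $v_0=I$ and repeating this $N$ times, we obtain $x_j\in\cA$ and $v_j\in v_{j-1}\sI$ such that
\begin{equation*}
 \sum_{j=1}^Nx_jx_j^*\leq2,\qquad v_N^*\Big(\sum_{j=1}^N\theta(x_j)\theta(x_j)^*\Big)v_N\geq N\eps^2.
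\end{equation*}
For large $N$, this contradicts row boundedness.

{\bf Step II.}
Let $\psi=\theta^v$ satisfy $d(\psi)\leq\eps$, and let $x\in\cA$ be a contraction.
The elements $t_1^*-xt_2^*$ and $t_1x+t_2$ have norm at most $\sqrt2$, and their product is zero. Thus
\begin{equation*}
 \|(t_1^*-xt_2^*)\psi(t_1x+t_2)\|\leq2\eps.
\end{equation*}
Also $\|t_1^*\psi(t_2)\|\leq\eps$ and $\|t_2^*\psi(t_1x)\|\leq\eps$.
Expanding the product gives $\|t_1^*\psi(t_1x)-xt_2^*\psi(t_2)\|\leq4\eps$.
So $vt_1$ and $y=t_2^*\psi(t_2)$ have the required property.
\end{proof}

\begin{corollary}\label{cor Dixmier}
Suppose $\cA\subseteq\cB$ is purely infinite and $\theta_1,\theta_2,\ldots$ are row bounded maps from $\cA$ into $\cB$.
There is a sequence $(w_m)$ in $\sI$ such that, for every $j$, the maps $\theta_j^{w_m}$ converge in norm to a right multiplier.
\end{corollary}

\begin{proof}
An estimate $\|\theta^w-R_y\|\leq\eps$ persists when $w$ is replaced by any element of $w\sI$.
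By Theorem \ref{thm Dixmier}, we can therefore choose $w_m\in w_{m-1}\sI$ such that $\theta_j^{w_m}$ is within $1/m$ of a right multiplier for all $j\leq m$.
Then $\|\theta_j^{w_m}-\theta_j^{w_l}\|\leq2/m$ for $l\geq m\geq j$.
The right multipliers form a closed subspace, so it contains the limits.
\end{proof}

\section{Auxiliary results on generic pure states}\label{sec generic}

In this section, $\cA\subseteq\cB$ is purely infinite and $\cB$ is separable.
Fix a dense sequence $(b_i)$ in $\cB$ and a countable norm-dense subgroup $\Gamma$ of its unitary group.

\subsection{Peak states}
Read \cite{Rea05} found a representation of the Cuntz algebra in which $\cA_2$ is weakly dense in $B(\cH)$.
Martin and Shamovich \cite{MS23} showed that rational Cuntz states peak on $\cA_d$.
We need the fact that both phenomena are generic.

\begin{proposition}\label{prop peak}
\begin{enumerate}[(i)]
\item There are a comeager Borel set $\sP_0\subseteq\sP$ and Borel maps $a_m\colon\sP_0\to\frac12(I-\sI)$ with countable range such that $a_m(\omega)\to p_\omega$ weak* for all $\omega\in\sP_0$.
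\item There is a saturated comeager set $\sP_1\subseteq\sP$ such that $I-2p_\omega$ is in the weak* closure of $\sI$ for all $\omega\in\sP_1$.
In particular, $z_\pi\cB^{**}\subseteq\cA^{**}$ for all $\pi\in\sP_1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $O_m$ be the set of $\omega\in\sP$ for which some $a\in\frac12(I-\sI)$ satisfies
\begin{equation}\label{equ peak}
 |\omega(a)-1|<1/m,\qquad \|a^*(b_i-\omega(b_i))a\|<1/m\quad(i\leq m).
\end{equation}
This set is open, and we claim that it is dense.
Given $\omega_0\in\sP$, a finite set $F\supseteq\{b_1,\ldots,b_m\}$ and $\eps>0$, take $v$ from Lemma \ref{lem excision} for $\omega_0$.
The spectrum of a non-unitary isometry contains $1$.
Hence the states taking the value $1$ at $v$ form a nonempty closed face, which contains a pure state $\omega$.
Since $v\xi_\omega=\xi_\omega$, we have $\omega(b)=\omega(v^*bv)$, so $|\omega(b)-\omega_0(b)|<\eps$ for $b\in F$.
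For $0<r<1$, the element $w=(r-v)(I-rv)^{-1}$ belongs to $\sI$, and
\begin{equation*}
 a=\frac{I-w}2=\frac{1-r}{2}(I+v)(I-rv)^{-1}
\end{equation*}
satisfies $\omega(a)=1$ and $\|a-vv^*a\|\leq(1-r)/2$.
It follows that
\begin{equation*}
 \|a^*(b-\omega(b))a\|\leq2\eps+2(1-r)\|b\|\qquad(b\in F).
\end{equation*}
Taking $\eps$ small and $r$ close to $1$ proves the claim.

Put $\sP_0=\bigcap O_m$.
Fix a dense sequence in $\frac12(I-\sI)$, and let $a_m(\omega)$ be its first term satisfying \eqref{equ peak}.
Let $a$ be a weak* cluster point of $(a_m(\omega))$.
If $\omega(c^*c)=0$, then $\|ca_m(\omega)\|\to0$ by \eqref{equ peak}, so $ca=0$.
Thus $(I-p_\omega)a=0$.
Since $\|a\|\leq1$ and $\omega(a)=1$, we also have $p_\omega a=p_\omega$.
Hence $a=p_\omega$.

(ii) Let $\sP_1$ be the saturation of the comeager set $\{\omega\colon\omega_u\in\sP_0\text{ for all }u\in\Gamma\}$.
Since $p_{\omega_u}=up_\omega u^*$, the support of a state in $\sP_1$ is a norm limit of supports of states in $\sP_0$.
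This proves the first assertion.
For $\pi\in\sP_1$, it follows that $\cA^{**}$ contains all rank-one projections of $z_\pi\cB^{**}$, and these span a weak* dense subspace.
\end{proof}

\subsection{Decomposition of bounded maps}
For a nonempty saturated set $\sQ\subseteq\sP_1$, let $\cM_{\sQ}=\prod_{\pi\in\sQ}B(\cH_\pi)$ be the $C^*$-algebra of bounded families.
We regard $\cB$ as a subalgebra of $\cM_{\sQ}$, and each $\omega\in\sQ$ as a vector state on $\cM_{\sQ}$.

Let $\phi\in\mathcal{L}(\cA,\cB)$, with bitranspose $\phi^{**}\colon\cA^{**}\to\cB^{**}$.
By Proposition \ref{prop peak}(ii), for $\pi\in\sQ$ the formula
\begin{equation*}
 \phi_\pi(\pi(X))=\pi(\phi^{**}(z_\pi X))\qquad(X\in\cB^{**})
\end{equation*}
defines a normal map $\phi_\pi$ on $B(\cH_\pi)$ with $\|\phi_\pi\|\leq\|\phi\|$.
The {\sl normal part} of $\phi$ is
\begin{equation*}
 \phi_\nor\colon\cA\to\cM_{\sQ},\qquad \phi_\nor(x)=\big(\phi_\pi(\pi(x))\big)_{\pi\in\sQ}.
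\end{equation*}
The map $\phi\mapsto\phi_\nor$ is a linear contraction, and
\begin{equation}\label{equ normal-module}
 (a\cdot\phi\cdot b)_\nor=a\cdot\phi_\nor\cdot b,\qquad (R_y)_\nor=R_y.
\end{equation}

\begin{proposition}\label{prop generic}
Let $\cX$ be a separable subspace of $\mathcal{L}(\cA,\cB)$.
There is a saturated comeager set $\sQ\subseteq\sP_1$ such that the $C^*$-algebra $\cC\subseteq\cM_{\sQ}$ generated by $\cB$ and all $\phi_\nor(\cA)$, $\phi\in\cX$, has the following properties:
\begin{enumerate}[(i)]
\item $\omega\mapsto\omega(c)$ is continuous on $\sQ$ for every $c\in\cC$;
\item for every nonempty relatively open $U\subseteq\sQ$, there is $v\in\sI$ with $\omega_v\in U$ for all $\omega\in\sQ$;
\item the inclusion $\cA\subseteq\cC$ is purely infinite.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin in $\cM_{\sP_1}$.
Call a function on $\sP_1$ {\sl measurable} if it has the Baire property, and call $c\in\cM_{\sP_1}$ measurable if $\omega\mapsto\omega(c)$ is measurable.
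For $b,b'\in\cB$, the map $T\mapsto bTb'$ is a linear combination of maps $T\mapsto d^*Td$ with $d\in\cB$ invertible.
This follows from polarization and the fact that $(d+\lambda)^*T(d+\lambda)$ is a quadratic polynomial in the real variable $\lambda$.

The measurable elements form a closed self-adjoint subspace containing $\cB$.
This subspace is a $\cB$-bimodule, because $\omega(d^*cd)=\omega(d^*d)\omega_d(c)$.
Moreover,
\begin{equation*}
 \omega(c^*c)=\sup_i\big(2\,\mathrm{Re}\,\omega(b_i^*c)-\omega(b_i^*b_i)\big).
\end{equation*}
By polarization, the measurable elements form a $C^*$-algebra.

Next we show that $\phi_\nor(x)$ is measurable.
For invertible $d$, on the comeager set where $\omega_d\in\sP_0$, we have
\begin{equation*}
 \omega(\phi^{**}(dp_\omega d^*))=\omega(d^*d)\lim_m\omega\big(\phi(a_m(\omega_d))\big).
\end{equation*}
Hence $\omega\mapsto\omega(\phi^{**}(bp_\omega b'))$ is measurable for all $b,b'\in\cB$.
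The projection onto the span of $b_1\xi_\omega,\ldots,b_k\xi_\omega$ is
$q_k(\omega)=\sum_{i,j\leq k}\gamma_{ij}(\omega)b_ip_\omega b_j^*$,
where $\gamma(\omega)$ is the Moore--Penrose inverse of the matrix $(\omega(b_i^*b_j))_{i,j\leq k}$.
The function $\gamma$ is Borel, and $q_k(\omega)$ increases to the projection $z_\pi$ belonging to $\omega$.
Therefore $\omega(\phi_\nor(x))=\lim_k\omega(\phi^{**}(q_k(\omega)x))$ is measurable.

Thus $\cB$ and the sets $\phi_\nor(\cA)$ generate a separable $C^*$-algebra $\cC_1$ of measurable elements.
A measurable function is continuous on a comeager set \cite[8.38]{Kec95}.
So there is a comeager $\sQ_0\subseteq\sP_1$ on which all elements of $\cC_1$ are continuous, and we may take it $\Gamma$-invariant.
Let $\sQ$ be its saturation. Then $\cC$ is the restriction of $\cC_1$ to $\sQ$.

To prove (i), let $\omega_k\to\omega$ in $\sQ$.
After conjugation by a unitary of $\cB$, we may assume $\omega\in\sQ_0$.
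By the density of $\Gamma$, there are $\omega_k'\in\sQ_0$ with $\|\omega_k-\omega_k'\|<1/k$ as states on $\cM_{\sQ}$.
Then $\omega_k'\to\omega$ in $\sQ_0$, and hence $\omega_k(c)\to\omega(c)$.
Part (ii) follows from Lemma \ref{lem excision}, applied to a state in $U$, and the fact that $\sQ$ is saturated.
For (iii), given a positive $h\in\cC$, apply (ii) to $U=\{\omega\in\sQ\colon\omega(h)>\|h\|-\eps\}$.
\end{proof}

For the rest of this section, we fix $\cX$, $\sQ$ and $\cC$ as in Proposition \ref{prop generic}.
Being comeager in a Polish space, $\sQ$ is a Baire space.

\subsection{The normal part}

\begin{proposition}\label{prop normal}
For every $\phi\in\cX$, the map $\phi_\nor\colon\cA\to\cC$ is row bounded with constant $\|\phi\|$.
\end{proposition}

\begin{proof}
Write $\theta=\phi_\nor$.
Let $x_1,\ldots,x_N\in\cA$ satisfy $\sum x_jx_j^*\leq I$, and suppose $\lambda\geq0$ and $\lambda^2<\|\sum\theta(x_j)\theta(x_j)^*\|$.
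We must show that $\lambda\leq\|\phi\|$.
Choose $\omega\in\sQ$ with $\sum\|\theta(x_j)^*\xi_\omega\|^2>\lambda^2$.
By transitivity, there are unitaries $u_j\in\cB$ with $\omega(\theta(x_j)u_j)=\|\theta(x_j)^*\xi_\omega\|$.
Hence the open set
\begin{equation*}
 U=\Big\{\omega\in\sQ\colon\sum_j|\omega(\theta(x_j)u_j)|^2>\lambda^2\Big\}
\end{equation*}
is nonempty.

Fix $\eps>0$.
Let $\mathscr{E}$ be the countable set of finite sums of maps $X\mapsto b_iXb_l$.
For every $\omega\in\sQ$, the functional $x\mapsto\omega(\theta(x)u_j)$ is the restriction of a normal functional in the representation of $\omega$.
It is therefore a norm limit of functionals $\omega\circ\Delta$ with $\Delta\in\mathscr{E}$.
So $U$ is covered by the countably many closed sets
\begin{equation*}
 \{\omega\in\sQ\colon|\omega(\theta(x)u_j-\Delta_j(x))|\leq\eps\|x\|\text{ for all }x\in\cA,\ j\leq N\},
\end{equation*}
where $\Delta_1,\ldots,\Delta_N\in\mathscr{E}$.
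One of them contains a nonempty open subset of $U$.
Let $v$ be the isometry given for this subset by Proposition \ref{prop generic}(ii), and fix $\pi\in\sQ$.
As the norm is at most twice the numerical radius,
\begin{equation}\label{equ elementary}
 \|v^*(\phi_\pi(X)u_j-\Delta_j(X))v\|\leq2\eps
\end{equation}
for every contraction $X\in\pi(\cA)$.
By Goldstine's theorem and Proposition \ref{prop peak}(ii), these contractions are weak* dense in the unit ball of $B(\cH_\pi)$.
By normality, \eqref{equ elementary} holds on that whole ball.

The separable algebra $\pi(\cB)$ contains no nonzero compact operator.
By Voiculescu's theorem \cite{Voi76}, $\pi$ is approximately unitarily equivalent to the sum of $N$ copies of itself.
Thus there are isometries $T_1,\ldots,T_N\in B(\cH_\pi)$ with orthogonal ranges which commute, as nearly as we wish, with a given finite subset of $\pi(\cB)$.
We choose them so that
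\begin{equation*}
 \|\Delta_j(x_jT_j^*)vT_j-\Delta_j(x_j)v\|\leq\eps\qquad(j\leq N).
\end{equation*}
Let $\xi\in\cH_\pi$ be a unit vector.
Using \eqref{equ elementary} for $X=x_jT_j^*$ and for $X=x_j$, we get
\begin{equation*}
 \big|\langle\phi_\pi(x_jT_j^*)u_jvT_j\xi,v\xi\rangle-\langle\theta(x_j)u_jv\xi,v\xi\rangle\big|\leq5\eps.
\end{equation*}
The state of $v\xi$ belongs to $U$. Therefore
\begin{equation*}
 \Big(\sum_j\|\phi_\pi(x_jT_j^*)^*v\xi\|^2\Big)^{1/2}\geq\lambda-5\eps\sqrt N.
\end{equation*}
The sum on the left is the average, over all choices of signs, of $\|\phi_\pi(X)^*v\xi\|^2$ with $X=\sum\pm x_jT_j^*$.
Since $XX^*=\sum x_jx_j^*\leq I$, it is at most $\|\phi\|^2$.
Letting $\eps\to0$ gives $\lambda\leq\|\phi\|$.
\end{proof}

\subsection{The singular part}
Call a bounded linear map $\psi\colon\cA\to\cC$ {\sl singular} if, for every $\pi\in\sQ$, the weak* continuous extension $\cA^{**}\to B(\cH_\pi)$ of its $\pi$-coordinate vanishes on $z_\pi\cB^{**}$.
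For $\phi\in\cX$, the map $\phi-\phi_\nor$ is singular, since that extension is $X\mapsto\pi(\phi^{**}(X-z_\pi X))$.
If $\psi$ is singular, then so are $\psi^v$ and $\psi(\cdot)c$ for $v\in\sI$ and $c\in\cC$.
An element $x\in\cA$ is an {\sl $\eta$-isometry} if $\|x^*x-I\|\leq\eta$.

\begin{proposition}\label{prop singular}
Let $\psi\colon\cA\to\cC$ be singular, $\sigma$ a state of $\cC$, and $0<\eps<1$.
There are $v\in\sI$ and an $\eps$-isometry $x\in\cA$ such that $\sigma(\psi^v(x)^*\psi^v(x))<\eps$.
\end{proposition}

\begin{proof}
Consider triples $(v,\eta,k)$ with $v\in\sI$, $0<\eta\leq\eps$ and $k=k^*\in\cC$.
Call such a triple {\sl admissible} if $\psi^v(x)^*\psi^v(x)\leq k$ for every $\eta$-isometry $x$.
For example, $(I,\eps,2\|\psi\|^2I)$ is admissible.
Let $c\geq0$ be the infimum of $\sigma(k)$ over admissible triples.
If $c=0$, the conclusion holds with $x=I$.

Assume $c>0$ and fix $0<\delta<1$.
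Choose an admissible triple $(v,\eta,k)$ with $k$ invertible and $(1-\delta)\sigma(k)<c$.
The map $\Psi(x)=\psi^v(x)k^{-1/2}$ is singular, and
\begin{equation}\label{equ Psi}
 \|\Psi(x)\|\leq1\quad\text{for every $\eta$-isometry }x.
\end{equation}

{\bf Step I.}
We find an $\eta/2$-isometry $x_1$ and $w\in\sI$ such that
\begin{equation}\label{equ extremal}
 w^*\Psi(x_1)\Psi(x_1)^*w\geq1-\delta,\qquad\|x_1^*w\|\leq\eta/4.
\end{equation}
The triple $(vt_1,\eta/2,(1-\delta)k)$ is not admissible.
So some $\eta/2$-isometry $x_0$ satisfies $\|t_1^*\Psi(t_1x_0)\|^2>1-\delta$.
Choose $\pi\in\sQ$ and a unit vector $\Omega\in t_1\cH_\pi$ with $\|\Psi(t_1x_0)^*\Omega\|^2>1-\delta$.
Let $p\in z_\pi\cB^{**}$ be a rank-one projection whose range contains $(t_1x_0)^*\Omega$.
By Proposition \ref{prop peak}(ii), a net $(w_\alpha)$ in $\sI$ converges weak* to $I-2p$.
The limit is unitary, so $w_\alpha^*\to I-2p$ strongly on $\cH_\pi$.
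Put
\begin{equation*}
 g_\alpha=\frac{I+w_\alpha}2,\qquad h_\alpha=\frac{I-w_\alpha}2,\qquad x_\alpha^\pm=t_1x_0g_\alpha\pm t_2h_\alpha.
\end{equation*}
Since $g_\alpha^*g_\alpha+h_\alpha^*h_\alpha=I$, each $x_\alpha^\pm$ is an $\eta/2$-isometry.
We have $(x_\alpha^\pm)^*\Omega=g_\alpha^*(t_1x_0)^*\Omega\to0$.
Furthermore, $\frac12(x_\alpha^++x_\alpha^-)\to t_1x_0-t_1x_0p$ weak*.
As $\Psi$ is singular, $\frac12(\Psi(x_\alpha^+)+\Psi(x_\alpha^-))$ converges weakly to $\Psi(t_1x_0)$ on $\cH_\pi$.
Hence, for large $\alpha$ and one choice of sign, $x_1=x_\alpha^\pm$ satisfies
\begin{equation*}
 \|\Psi(x_1)^*\Omega\|^2>1-\delta,\qquad\|x_1^*\Omega\|<\eta/4.
\end{equation*}
Lemma \ref{lem excision}, applied to $\cA\subseteq\cC$ and the state of $\Omega$, gives \eqref{equ extremal}.

{\bf Step II.}
We use $x_1$ to improve the bound $k$.
Let $x$ be any $\eta/2$-isometry, and put $S=\Psi(x_1)$ and $T=\Psi(wx)$.
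For $|\lambda|=1$, the element $(x_1+\lambda wx)/\sqrt2$ is an $\eta$-isometry by \eqref{equ extremal}.
Thus \eqref{equ Psi} gives
\begin{equation*}
 \|S\|\leq1,\qquad\|T\|\leq1,\qquad\|S+\lambda T\|\leq\sqrt2.
\end{equation*}
Let $\pi\in\sQ$ be arbitrary, let $\zeta\in\cH_\pi$ be a unit vector, and put $\tau=\|w^*T\zeta\|\leq1$.
Choose a unit vector $\Omega'\in w\cH_\pi$ with $\langle T\zeta,\Omega'\rangle=\tau$.
The vector $\zeta_1=S^*\Omega'$ satisfies $\|\zeta_1\|\leq1$ and $\langle S\zeta_1,\Omega'\rangle\geq1-\delta$.
Now
\begin{equation*}
 (S+\lambda T)(\zeta_1+\bar\lambda\zeta)=(S\zeta_1+T\zeta)+\lambda T\zeta_1+\bar\lambda S\zeta.
\end{equation*}
Averaging the squared norms over the unit circle, we obtain
\begin{equation*}
 \|S\zeta_1+T\zeta\|^2+\|S\zeta\|^2\leq2(\|\zeta_1\|^2+\|\zeta\|^2)\leq4.
\end{equation*}
On the other hand, pairing with $\Omega'$ gives
\begin{equation*}
 \|S\zeta_1+T\zeta\|^2\geq(1-\delta+\tau)^2\geq4(1-\delta)\tau\geq4\tau^2-4\delta.
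\end{equation*}
Hence $\tau^2\leq1+\delta-\frac14\|S\zeta\|^2$.
Since $\pi$ and $\zeta$ were arbitrary,
\begin{equation*}
 T^*ww^*T\leq1+\delta-\tfrac14S^*S.
\end{equation*}
Note that $w^*Tk^{1/2}=\psi^{vw}(x)$ and $Sk^{1/2}=\psi^v(x_1)$.
We have shown that the triple
\begin{equation*}
 \Big(vw,\ \eta/2,\ (1+\delta)k-\tfrac14\psi^v(x_1)^*\psi^v(x_1)\Big)
\end{equation*}
is admissible.
By the definition of $c$,
\begin{equation*}
 \sigma(\psi^v(x_1)^*\psi^v(x_1))\leq4\big((1+\delta)\sigma(k)-c\big)\leq\frac{8\delta c}{1-\delta}.
\end{equation*}
This is less than $\eps$ when $\delta$ is small.
\end{proof}

\section{The vanishing theorem}\label{sec vanishing}

We now combine the two parts to obtain a projection onto the right multipliers.

\begin{theorem}\label{thm projection}
Suppose $\cA\subseteq\cB$ is purely infinite and $\cB$ is separable.
Let $\cX$ be a separable sub-bimodule of $\mathcal{L}(\cA,\cB)$ for the actions \eqref{equ bimodule}.
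There is a contractive $\cA$-bimodule map $\rho\colon\cX\to\cB$ such that $\rho(R_y)=y$ whenever $R_y\in\cX$, and
\begin{equation}\label{equ range}
 \rho(\phi)\in\cspan\{a^*\phi(a)\colon a\in\cA\}\qquad(\phi\in\cX).
\end{equation}
\end{theorem}

\begin{proof}
Take $\cC$ from Proposition \ref{prop generic}.
By Proposition \ref{prop normal}, we may apply Corollary \ref{cor Dixmier} to the inclusion $\cA\subseteq\cC$ and the normal parts of a dense sequence in $\cX$.
By density, we obtain a sequence $(w_m)$ in $\sI$ and elements $\rho(\phi)\in\cC$ such that
\begin{equation*}
 \|(\phi_\nor)^{w_m}-R_{\rho(\phi)}\|\to0\qquad\text{for every }\phi\in\cX.
\end{equation*}
By \eqref{equ normal-module}, $\rho$ is a contractive bimodule map and $\rho(R_y)=y$.
It remains to prove \eqref{equ range}, which also shows that $\rho(\phi)\in\cB$.

Put $y=\rho(\phi)$.
Let $F$ be a linear functional on $\cC$ with $\|F\|\leq1$ which vanishes on all $a^*\phi(a)$.
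By polar decomposition, there is a state $\sigma$ of $\cC$ with $|F(c)|\leq\sigma(c^*c)^{1/2}$ for all $c\in\cC$.
Given $0<\eps<1$, choose $w=w_m$ with $\|(\phi_\nor)^w-R_y\|\leq\eps$.
Apply Proposition \ref{prop singular} to $\psi=(\phi-\phi_\nor)^w$, obtaining $v$ and $x$.
For $a=wvx$, we have
\begin{equation*}
 a^*\phi(a)=x^*(\phi_\nor)^{wv}(x)+x^*\psi^v(x).
\end{equation*}
The first term is within $2\eps$ of $x^*xy$, and hence within $2\eps+\eps\|y\|$ of $y$.
The second satisfies $|F(x^*\psi^v(x))|\leq\sqrt{2\eps}$.
Since $F(a^*\phi(a))=0$, we get $|F(y)|\leq2\eps+\eps\|y\|+\sqrt{2\eps}$.
Thus $F(y)=0$, and \eqref{equ range} follows from the Hahn--Banach theorem.
\end{proof}

\begin{theorem}\label{thm vanishing}
Suppose $\cA\subseteq\cB$ is purely infinite and $\cB$ is separable.
Let $\mathcal{Y}$ be either $\cB$ or $\cA^\sharp$, and let $n\geq1$.
Every $n$-cocycle $f\colon\cA^n\to\mathcal{Y}$ equals $\partial g$ for a $\mathcal{Y}$-valued cochain $g$ with $\|g\|\leq\|f\|$.
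\end{theorem}

\begin{proof}
Let $\cX$ be the separable bimodule generated by all $R_y$, $y\in\cB$, and all maps $f(\cdot,a_2,\ldots,a_n)$.
With $\rho$ as in Theorem \ref{thm projection}, define
\begin{equation*}
 g(a_2,\ldots,a_n)=\rho\big(f(\cdot,a_2,\ldots,a_n)\big).
\end{equation*}
Then $g$ is an $(n-1)$-cochain with values in $\cB$, and $\|g\|\leq\|f\|$.
As an identity between functions of $x$, the equation $\partial f(x,a_1,\ldots,a_n)=0$ reads
\begin{align*}
 R_{f(a_1,\ldots,a_n)}={}&a_1\cdot f(\cdot,a_2,\ldots,a_n)+\sum_{i=1}^{n-1}(-1)^if(\cdot,a_1,\ldots,a_ia_{i+1},\ldots,a_n)\\
 &+(-1)^nf(\cdot,a_1,\ldots,a_{n-1})\cdot a_n.
\end{align*}
Applying $\rho$ gives $f=\partial g$.

Finally, suppose $\phi\in\cX$ takes values in $\cA^\sharp\subseteq\cS$.
Then so does $a\cdot\phi$ for every $a\in\cA$.
Since $b^*\cS\subseteq\cS$ for $b\in\cA$, it follows from \eqref{equ range} that $a\rho(\phi)=\rho(a\cdot\phi)\in\cS$.
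Thus $\rho(\phi)\in\cA^\sharp$.
So $g$ takes values in $\cA^\sharp$ whenever $f$ does.
\end{proof}

\section{Cohomology and strongly connected graphs}\label{sec graph}

\subsection{The Cuntz--Krieger inclusion}
We follow the conventions of \cite{HM25}.
Paths $p,q$ have a product $pq$ when $s(p)=r(q)$, and vertices are paths of length zero.
The algebra $\cA_G$ is the closed span of the operators $L_p$ on the $\ell^2$-space of the paths, where $L_p\xi_q=\xi_{pq}$ if $pq$ is defined and $L_p\xi_q=0$ otherwise.
A {\sl circle} is a closed path of positive length, and it is {\sl minimal} if it is not a product of two circles.
The {\sl circle graph} $\mathscr{C}_m$ consists of one circle through $m\geq1$ distinct vertices.
The {\sl vertex graph} has one vertex and no edge.

Until the end of Section \ref{subsec computation}, we assume that
\begin{equation}\label{equ standing}
 \parbox{0.8\textwidth}{$G$ is strongly connected, has finitely many vertices and countably many edges, and is neither a vertex graph nor a circle graph.}
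\end{equation}
The graph algebra $C^*(G)$ is the universal $C^*$-algebra generated by orthogonal projections $S_x$, one for each vertex, and partial isometries $S_e$ with orthogonal ranges, one for each edge, subject to
\begin{equation*}
 S_e^*S_e=S_{s(e)},\quad S_eS_e^*\leq S_{r(e)},\quad S_x=\sum_{r(e)=x}S_eS_e^*\ \text{ if $r^{-1}(x)$ is finite}.
\end{equation*}
It is unital and separable, and the elements $S_pS_q^*$ span a dense $*$-subalgebra $\cB_0$.
Under \eqref{equ standing}, it is simple \cite[Corollary 2.15]{DT05}.
By \cite{KK06}, the map $L_p\mapsto S_p$ embeds $\cA_G$ isometrically in $C^*(G)$.

\begin{proposition}\label{prop graph-PI}
The inclusion $\cA_G\subseteq C^*(G)$ is purely infinite.
\end{proposition}

\begin{proof}
Fix a vertex $x$. By \eqref{equ standing}, there are two distinct minimal circles $c,d$ at $x$.
Neither is an initial segment of the other, so $S_c^*S_d=0$.
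List the vertices as $x_1,\ldots,x_m$, and choose paths $q_j$ from $x_j$ to $x$.
Then $t=\sum_jS_{c^jdq_j}$ is an isometry in $\cA_G$ with $S_xt=t$.
Hence $S_\gamma t\in\sI$ for every circle $\gamma$ at $x$, and we may take $t_1=S_ct$ and $t_2=S_dt$.

There are uncountably many infinite concatenations of $c$ and $d$.
Choose one which is not eventually periodic as a sequence of edges, and let $\gamma$ be a long initial concatenation.
For fixed paths $p,q$, we have $S_pS_q^*S_\gamma\in\cA_G$ once $\gamma$ is longer than $q$.
If $\gamma$ is also longer than $p$, then $S_\gamma^*S_pS_q^*S_\gamma$ vanishes unless $\gamma=p\gamma'=q\gamma''$, in which case it equals $S_{\gamma'}^*S_{\gamma''}$.
This is $S_x$ if $p$ and $q$ have the same length.
Otherwise it is zero for long $\gamma$, because different shifts of the infinite path are different.
Thus, for any $b\in\cB_0$, the isometry $w=S_\gamma t$ satisfies the hypothesis of Lemma \ref{lem criterion} when $\gamma$ is long enough.
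\end{proof}

\subsection{Links and the cohomology groups}\label{subsec computation}
Links, chains and the number $\kappa(G)$ were defined in the introduction.
A circle of links would exhaust $G$, so no chain visits a vertex twice.
Each vertex is the source of at most one link, and hence there are finitely many chains.

\begin{proposition}\label{prop sharp}
We have $\cA_G^\sharp=\cA_G\oplus\mathrm{span}\{S_p^*\colon p\text{ is a chain}\}$.
\end{proposition}

\begin{proof}
Here $\cS$ is the closed span of all $S_p$ and $S_p^*$.
Let $p$ be a chain and $q$ a path with $s(q)=s(p)$.
Then $q=q'p$ or $p=p'q$.
Since $S_eS_e^*=S_{r(e)}$ for every link $e$, the product $S_qS_p^*$ equals $S_{q'}$ or $S_{p'}^*$, respectively.
Hence $S_p^*\in\cA_G^\sharp$.

Conversely, $\cA_G^\sharp$ is invariant under the gauge action $S_e\mapsto\lambda S_e$ of the unit circle.
By Fej\'er's theorem, it is the closed span of its homogeneous elements.
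The homogeneous elements of $\cS$ of nonnegative degree lie in $\cA_G$, and those of degree zero are linear combinations of the $S_x$.
It remains to consider a nonzero $y\in\cA_G^\sharp$ of degree $-k<0$ with $y=S_uyS_v$ for some vertices $u,v$.

Let $p$ be any path of length $k$ with source $u$.
Then $S_py\in\cS$ has degree zero and $S_p^*S_py=y$.
It follows that $S_py=\lambda S_v$ with $\lambda\neq0$.
Therefore $r(p)=v$, $y=\lambda S_p^*$ and $S_pS_p^*=S_v$.
The second equation shows that $p$ is the only path of length $k$ with source $u$.
The third shows that it is the only path of length $k$ with range $v$.
Since paths in $G$ can be extended in both directions, every edge of $p$ is a link.
\end{proof}

\begin{theorem}\label{thm graph}
Suppose $G$ satisfies \eqref{equ standing}.
Then $H^1(\cA_G,\cA_G)=0$.
If $G$ has no link, then $H^n(\cA_G,\cA_G)=0$ for all $n\geq1$.
If $G$ has finitely many edges, then $\dim H^2(\cA_G,\cA_G)=\kappa(G)$ and $H^n(\cA_G,\cA_G)=0$ for all $n\geq3$.
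\end{theorem}

\begin{proof}
Write $\cA=\cA_G$ and $Y=\cA^\sharp/\cA$.
By Proposition \ref{prop sharp}, $Y$ has a finite basis consisting of the classes $[p]$ of $S_p^*$, where $p$ is a chain.
We have $[p]=S_{s(p)}[p]S_{r(p)}$.
An edge, acting on either side, shortens a chain or annihilates it.
Since no chain is a circle,
\begin{equation}\label{equ diagonal}
 S_xYS_x=0\quad\text{for every vertex }x.
\end{equation}
The subspace $\cA$ is complemented in $\cA^\sharp$.
By Theorem \ref{thm vanishing} and Proposition \ref{prop graph-PI}, the long exact sequence gives a surjection $H^0(\cA,Y)\to H^1(\cA,\cA)$ and isomorphisms
\begin{equation}\label{equ shift}
 H^n(\cA,\cA)\cong H^{n-1}(\cA,Y)\qquad(n\geq2).
\end{equation}
By \eqref{equ diagonal}, no nonzero element of $Y$ commutes with all $S_x$.
Thus $H^0(\cA,Y)=0$, and $H^1(\cA,\cA)=0$.
If there is no link, then $Y=0$ and the second assertion follows.

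Now assume that $G$ has finitely many edges.
Subtracting the inner derivation implemented by $\sum_xS_x\delta(S_x)$, we can make any derivation $\delta\colon\cA\to Y$ vanish on the $S_x$.
By \eqref{equ diagonal}, the only inner derivation vanishing on the $S_x$ is zero.
Hence $H^1(\cA,Y)$ is the space of bounded derivations vanishing on the $S_x$.
Such a derivation is determined by the elements $\delta(S_e)\in S_{r(e)}YS_{s(e)}$.
Conversely, any choice of these elements defines a derivation on the span of the $S_p$ by the Leibniz rule.
Long paths annihilate $Y$ on both sides, so this derivation vanishes on all but finitely many $S_p$.
The coefficient functionals $a\mapsto\langle a\xi_{s(p)},\xi_p\rangle$ are bounded on $\cA$, and therefore the derivation is bounded.
The space $S_{r(e)}YS_{s(e)}$ is spanned by the chains from $r(e)$ to $s(e)$, and there is at most one such chain.
Thus $\dim H^1(\cA,Y)=\kappa(G)$.

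By \eqref{equ shift}, it remains to show that $H^m(\cA,Y)=0$ for $m\geq2$.
For a vertex $u$, let $\CC_u$ be the one-dimensional right module on which $S_u$ acts as $1$ and all other generators act as $0$.
Ordering the chains by length gives a finite filtration of $Y$ whose quotients have the form $\mathcal{L}(\CC_u,\CC_v)$.
So it suffices to prove that $\mathrm{Ext}_{\cA}^m(\CC_u,\CC_v)=0$ for $m\geq2$; for one vertex, this was shown in \cite{HMW24}.
Consider
\begin{equation*}
 0\to\bigoplus_{r(e)=u}S_{s(e)}\cA\to S_u\cA\to\CC_u\to0,
\end{equation*}
where the first map is $(a_e)\mapsto\sum S_ea_e$.
This map is bounded below, and its range contains every $S_p$ of positive length with $r(p)=u$.
Hence the sequence is exact, and it splits as a sequence of Banach spaces.
Each $S_x\cA$ is a direct summand of $\cA$, so this is a projective resolution of length one.
\end{proof}

A Banach algebra is {\sl stable} if, for every $\eps>0$, each associative product sufficiently close in norm to the given one is carried to it by a linear isomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|<\eps$.
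By \cite{Joh77,RT77}, a Banach algebra $\cA$ is stable if $H^2(\cA,\cA)=H^3(\cA,\cA)=0$.
This yields the following consequence.

\begin{corollary}\label{cor stable}
Suppose $G$ satisfies \eqref{equ standing}.
If $G$ has no link, or if $G$ has finitely many edges and $\kappa(G)=0$, then $\cA_G$ is stable.
In particular, $\cA_d$ is stable for $2\leq d\leq\infty$.
\end{corollary}

\subsection{Derivations on $\cA_G$}\label{subsec derivation}
We now allow arbitrary graphs.
A {\sl fruit tree} \cite[Definition 6.3]{HM25} is obtained from a finite directed tree with at least two vertices by attaching disjoint circle graphs at some of its leaves, leaving at least one vertex without a circle.
An attached circle is an {\sl in-fruit} if the tree edge at that leaf points toward it.

\begin{theorem}\label{thm classification}
For a directed graph $G$, we have $H^1(\cA_G,\cA_G)=0$ if and only if
\begin{enumerate}[(i)]
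\item each connected component has finitely many vertices, and is either strongly connected or a fruit tree with no in-fruit;
\item all but finitely many components have one vertex and at most one edge.
\end{enumerate}
\end{theorem}

\begin{proof}
First let $G$ be connected.
The following facts are proved in \cite{HM25}.
If $G$ has infinitely many vertices, then $H^1(\cA_G,\cA_G)\neq0$ (Lemma 5.7 there).
If $G$ is not strongly connected, the group vanishes exactly when $G$ is a fruit tree with no in-fruit (Corollary 6.15).
It vanishes for circle graphs (Proposition 5.12), and for strongly connected graphs with finitely many vertices and uncountably many edges (Proposition 5.9).
The vertex graph is trivial, and Theorem \ref{thm graph} covers all remaining connected graphs.

In general, $\cA_G$ is the $c_0$-sum of the algebras of the components $G_\lambda$, and bounded derivations act componentwise \cite[Proposition 3.1]{HM25}.
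A derivation of one summand extends by zero, so (i) is necessary.
The components described in (ii) give $\CC$ or the disc algebra, which have no nonzero bounded derivations.
Hence (i) and (ii) together are sufficient.

Every other component contains either an edge $e$ which is not a loop, or two loops $e,f$ at one vertex.
Accordingly, $T_\lambda=L_{r(e)}$ or $T_\lambda=L_e$ implements a derivation of norm between $1$ and $2$ on $\cA_{G_\lambda}$.
If there are infinitely many such components, these derivations define a bounded derivation on the $c_0$-sum.
It is not inner, because the norms of the components of an inner derivation tend to zero.
Thus (ii) is necessary.
\end{proof}

When $G$ is strongly connected, $\cA_G$ is semisimple, so its derivations are automatically bounded (see \cite{JS68} and \cite[Section 5.2]{HM25}).

\section{Semigroups and examples}\label{sec examples}

\subsection{Semigroup algebras}
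Let $P$ be a submonoid of a group $K$.
Let $\cA_P$ be the closed span of the isometries $L_p\xi_q=\xi_{pq}$ on $\ell^2(P)$.
Note that $L_p^*L_q=0$ exactly when $pP\cap qP=\emptyset$.
We call $P$ {\sl homogeneous} if it is generated by a nonempty finite set on which some homomorphism $\ell\colon K\to\mathbb{Z}$ equals $1$.
We call $P$ {\sl separative} if, whenever $p,q\in P$ and $q\notin pP$, there is $r\in P$ with $qrP\cap pP=\emptyset$.

\begin{theorem}\label{thm monoid}
Suppose $P$ is homogeneous and separative.
Then $H^n(\cA_P,\cA_P)=0$ for all $n\geq1$.
In particular, $\cA_P$ is stable.
\end{theorem}

\begin{proof}
{\bf Step I.}
We construct a purely infinite inclusion.
The monoid has no nontrivial units, so $p\ne q$ implies $q\notin pP$ or $p\notin qP$.
In either case $L_{pr}^*L_{qr}=0$ for some $r$, and this persists when $r$ is replaced by an element of $rP$.
Treating pairs one at a time, we see that for every finite $E\subseteq P$ there is $r\in P$ with
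\begin{equation}\label{equ orthogonal}
 L_{pr}^*L_{qr}=\delta_{p,q}I\qquad(p,q\in E).
\end{equation}
Let $\mathcal{T}_0$ be the $*$-algebra generated by the $L_p$.
By separativity, for any $p,q$ there is $r$ such that $L_p^*L_{qr}$ is zero or of the form $L_s$.
By induction on the lengths and the number of the words occurring in $b\in\mathcal{T}_0$, there is $q\in P$ such that $bL_q$ is a finite sum $\sum c_pL_p$.
By \eqref{equ orthogonal}, some $w=L_{qr}$ satisfies $bw\in\cA_P$ and $w^*bw=c_qI$.

Let $\cB$ be the quotient of the closure of $\mathcal{T}_0$ by a maximal ideal.
Let $T$ be a linear combination of operators $L_p^*L_q$, and let $\xi,\eta\in\ell^2(P)$ be finitely supported unit vectors.
By \eqref{equ orthogonal}, for a suitable $r$ the operators $u=\sum\xi(p)L_{pr}$ and $v=\sum\eta(p)L_{pr}$ are isometries with $v^*Tu=\langle T\xi,\eta\rangle I$.
Hence the quotient map is isometric on $\cspan\{L_p^*L_q\}$.
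We may therefore regard $\cA_P$ and $\cS$ either as spaces of operators on $\ell^2(P)$ or as subspaces of $\cB$.
By \eqref{equ orthogonal} and Lemma \ref{lem criterion}, the inclusion $\cA_P\subseteq\cB$ is purely infinite.

{\bf Step II.}
By Theorem \ref{thm vanishing}, it suffices to show that $\cA_P^\sharp=\cA_P$.
For $T\in\cS$, the matrix entry $\langle T\xi_q,\xi_{q'}\rangle$ depends only on $g=q'q^{-1}$, and it vanishes unless $g\in P^{-1}P$.
Indeed, this is true for each $L_p^*L_s$.
Denote the entry by $\widehat T(g)$.

Let $y\in\cA_P^\sharp$, and suppose $g=q'q^{-1}=p^{-1}s\notin P$ with $p,q,q',s\in P$.
Since $s\notin pP$, there is $r$ with $L_{sr}^*L_p=0$.
Let $T\in\cS$ be the element that equals $L_py$ in $\cB$.
The equations $y=L_p^*T$ and $L_{sr}^*T=0$ hold in $\cB$.
They are equations in $\cS$, so they also hold on $\ell^2(P)$.
Consequently,
\begin{equation*}
 \widehat y(g)=\langle T\xi_q,\xi_{pq'}\rangle=\widehat T(s)=\langle T\xi_r,\xi_{sr}\rangle=0.
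\end{equation*}
Thus the $k$-th Fourier coefficient of $y$ for the gauge action $L_p\mapsto\lambda^{\ell(p)}L_p$ on $\ell^2(P)$ is the finite sum $\sum_{p\in P,\,\ell(p)=k}\widehat y(p)L_p$.
By Fej\'er's theorem, $y\in\cA_P$.
\end{proof}

\begin{example}
Let $P$ be a nontrivial finitely generated right-angled Artin monoid in which no generator commutes with all the others.
Then $H^n(\cA_P,\cA_P)=0$ for all $n\geq1$.
This applies to finite products of free monoids of ranks $2\leq d_i<\infty$, whose algebras are the spatial tensor products $\cA_{d_1}\otimes\cdots\otimes\cA_{d_k}$.
\end{example}

\begin{proof}
By \cite{CL02}, $P$ embeds in its Artin group, every nonempty intersection $pP\cap qP$ is a principal right ideal, and $aP\cap bP=\emptyset$ for non-commuting generators $a,b$.
The defining relations preserve length, so $P$ is homogeneous.
Suppose $q\notin pP$ and $pP\cap qP\neq\emptyset$.
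Then $pP\cap qP=qsP$ with $s\neq1$, so $s\in aP$ for a generator $a$.
If the generator $b$ does not commute with $a$, then $qbP\cap pP\subseteq q(bP\cap aP)=\emptyset$.
Hence $P$ is separative.
\end{proof}

\subsection{Nonzero second cohomology groups}
The first example shows that $\cA^\sharp$ cannot be replaced by $\cA$ in Theorem \ref{thm intro-main}.

\begin{example}
Let $G$ have two vertices $u,v$, one edge $e$ from $u$ to $v$, and $d$ edges from $v$ to $u$, where $2\leq d<\infty$.
Then $H^2(\cA_G,\cA_G)\cong\CC^d$, and the groups in all other positive degrees vanish.
\end{example}

\begin{proof}
The only chain is $e$, and it closes each of the other $d$ edges to a circle.
Thus $\kappa(G)=d$, and Theorem \ref{thm graph} applies.
\end{proof}

The second example explains why circle graphs are excluded from Theorem \ref{thm intro-graph}.
For $m=1$, the non-vanishing is due to Johnson \cite{Joh82}.

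\begin{example}
If $G=\mathscr{C}_m$, then $H^2(\cA_G,\cA_G)$ is infinite-dimensional.
\end{example}

\begin{proof}
We use the standard identification of $\cA_G$ with the algebra of all $a\in M_m(A(\mathbb{D}))$ such that $a(0)$ is upper triangular.
For $0<|\lambda|<1$, define $g_\lambda\colon\cA_G\to M_m(C(\mathbb{T}))$ by $g_\lambda(a)=z(z-\lambda)^{-1}a'(\lambda)$.
Then
\begin{equation*}
 \partial g_\lambda(a,b)=\frac{z}{z-\lambda}\big((a-a(\lambda))b'(\lambda)+a'(\lambda)(b-b(\lambda))\big)
\end{equation*}
is a $2$-cocycle with values in $\cA_G$.
Suppose $\sum c_j\partial g_{\lambda_j}=\partial h$, where the $\lambda_j$ are distinct and $h$ is $\cA_G$-valued.
Then $\delta=\sum c_jg_{\lambda_j}-h$ is a bounded derivation into $M_m(C(\mathbb{T}))$.
From $\delta(z^kI)=kz^{k-1}\delta(zI)$, we get $\delta(zI)=0$.
Hence $\sum c_jz(z-\lambda_j)^{-1}$ belongs to $A(\mathbb{D})$, which forces every $c_j$ to vanish.
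So the classes of the cocycles $\partial g_\lambda$ are linearly independent.
\end{proof}

\begin{thebibliography}{HMW24}

\bibitem[AAP86]{AAP86} C. A. Akemann, J. Anderson and G. K. Pedersen, Excising states of $C^*$-algebras, {\it Canad. J. Math.} 38 (1986), 1239--1260.

\bibitem[Chr77]{Chr77} E. Christensen, Derivations of nest algebras, {\it Math. Ann.} 229 (1977), 155--161.

\bibitem[CS95]{CS95} E. Christensen and A. M. Sinclair, Module mappings into von Neumann algebras and injectivity, {\it Proc. London Math. Soc.} 71 (1995), 618--640.

\bibitem[CL02]{CL02} J. Crisp and M. Laca, On the Toeplitz algebras of right-angled and finite-type Artin groups, {\it J. Aust. Math. Soc.} 72 (2002), 223--245.

\bibitem[DT05]{DT05} D. Drinen and M. Tomforde, The $C^*$-algebras of arbitrary graphs, {\it Rocky Mountain J. Math.} 35 (2005), 105--135.

\bibitem[Dun06]{Dun06} B. L. Duncan, Finite dimensional point derivations for graph algebras, arXiv:math/0608548.

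\bibitem[Hel89]{Hel89} A. Ya. Helemskii, {\it The homology of Banach and topological algebras}, Kluwer, 1989.

\bibitem[HM25]{HM25} L. Huang and M. Ma, Free semigroupoid algebras and the first cohomology groups, arXiv:2507.22508.

\bibitem[HMW24]{HMW24} L. Huang, M. Ma and X. Wei, Hochschild cohomology for free semigroup algebras, arXiv:2407.14729.

\bibitem[Joh77]{Joh77} B. E. Johnson, Perturbations of Banach algebras, {\it Proc. London Math. Soc.} 34 (1977), 439--458.

\bibitem[Joh82]{Joh82} B. E. Johnson, Low-dimensional cohomology of Banach algebras, {\it Proc. Sympos. Pure Math.} 38, Part 2 (1982), 253--259.

\bibitem[JS68]{JS68} B. E. Johnson and A. M. Sinclair, Continuity of derivations and a problem of Kaplansky, {\it Amer. J. Math.} 90 (1968), 1067--1073.

\bibitem[Kad66]{Kad66} R. V. Kadison, Derivations of operator algebras, {\it Ann. of Math.} 83 (1966), 280--293.

\bibitem[KK06]{KK06} E. Katsoulis and D. W. Kribs, The $C^*$-envelope of the tensor algebra of a directed graph, {\it Integral Equations Operator Theory} 56 (2006), 401--414.

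\bibitem[Kec95]{Kec95} A. S. Kechris, {\it Classical descriptive set theory}, Springer, 1995.

\bibitem[KP04]{KP04} D. W. Kribs and S. C. Power, Free semigroupoid algebras, {\it J. Ramanujan Math. Soc.} 19 (2004), 117--159.

\bibitem[Lan81]{Lan81} E. C. Lance, Cohomology and perturbations of nest algebras, {\it Proc. London Math. Soc.} 43 (1981), 334--356.

\bibitem[MS23]{MS23} R. T. W. Martin and E. Shamovich, Rational Cuntz states peak on the free disk algebra, arXiv:2307.00508.

\bibitem[MS98]{MS98} P. S. Muhly and B. Solel, Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes, {\it J. Funct. Anal.} 158 (1998), 389--457.

\bibitem[OAI26]{OAI26} OpenAI, Vanishing of higher bounded Hochschild cohomology, preprint, September 2026, github.com/openai/math.

\bibitem[Ped79]{Ped79} G. K. Pedersen, {\it $C^*$-algebras and their automorphism groups}, Academic Press, 1979.

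\bibitem[Pop96]{Pop96} G. Popescu, Non-commutative disc algebras and their representations, {\it Proc. Amer. Math. Soc.} 124 (1996), 2137--2148.

\bibitem[RT77]{RT77} I. Raeburn and J. L. Taylor, Hochschild cohomology and perturbations of Banach algebras, {\it J. Funct. Anal.} 25 (1977), 258--266.

\bibitem[Rea05]{Rea05} C. J. Read, A large weak operator closure for the algebra generated by two isometries, {\it J. Operator Theory} 54 (2005), 305--316.

\bibitem[Sak66]{Sak66} S. Sakai, Derivations of $W^*$-algebras, {\it Ann. of Math.} 83 (1966), 273--279.

\bibitem[Sak68]{Sak68} S. Sakai, Derivations of simple $C^*$-algebras, {\it J. Funct. Anal.} 2 (1968), 202--206.

\bibitem[SS95]{SS95} A. M. Sinclair and R. R. Smith, {\it Hochschild cohomology of von Neumann algebras}, Cambridge University Press, 1995.

\bibitem[Voi76]{Voi76} D. Voiculescu, A non-commutative Weyl--von Neumann theorem, {\it Rev. Roumaine Math. Pures Appl.} 21 (1976), 97--113.

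\end{thebibliography}

\end{document}
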